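\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\bu}{\mathbf u}
\newcommand{\bU}{\mathbf U}
\newcommand{\bY}{\mathbf Y}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[The inviscid primitive equations on the equatorial $\beta$-plane]
{On the life-span of large solutions to the $3D$ inviscid primitive equations on the equatorial $\beta$-plane}
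\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $3D$ stably stratified primitive equations (PEs), with neither viscosity nor diffusion, on the equatorial $\beta$-plane, when the Rossby and Froude numbers are equal to a small parameter $\e$. The large terms have an unbounded variable coefficient and the nonlinearity loses a derivative. First, we show that large, ill-prepared data in a weighted Sobolev space generate unique solutions on a time interval independent of $\e$. We then prove two long time results. (i) In the zonally periodic case, solutions that start close enough to a zonal jet exist up to any prescribed time. (ii) On the whole $\beta$-plane the life-span tends to infinity as $\e\to0$, uniformly over bounded sets of data, and the solution is asymptotic to a superposition of Matsuno's linear equatorial waves. This is the main result, and it requires no analyticity, smallness or preparation of the data. The proof combines a Grushin-type operator, which commutes with the equatorial wave operator, with an energy estimate for the half-order time integral of the solution along particle paths.
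\end{abstract}

\maketitle

MSC Subject Classifications: 35Q86, 35Q35, 35B25, 76U60, 86A10.\\

Keywords: inviscid primitive equations; equatorial waves; singular limit with variable coefficients; life-span

\section{Introduction}

In the tropics the Coriolis parameter changes sign, and the equator acts as a waveguide for the large-scale motion of the ocean and the atmosphere. The basic model for this motion is the system of primitive equations (PEs) on the equatorial $\beta$-plane (see, e.g., \cite{Gi,Maj}). Without viscosity and diffusion, and in nondimensional variables, it reads
\begin{align}
&\partial_t v+v\cdot\nabla v+w\partial_z v+\e^{-1}(y\,v^\perp+\nabla p)=0,\label{pe1}\\
&\partial_z p=\theta,\label{pe2}\\
&\partial_t\theta+v\cdot\nabla\theta+w\partial_z\theta+\e^{-1}w=0,\label{pe3}\\
&\nabla\cdot v+\partial_z w=0.\label{pe4}
\end{align}
Here $v=(v_1,v_2)$ and $w$ are the horizontal and vertical velocities, $p$ is the pressure, and $\theta$ is the deviation of the buoyancy from a linear stable profile. We write $\nabla=(\partial_x,\partial_y)$ and $v^\perp=(-v_2,v_1)$. The equator is $\{y=0\}$, and $\e>0$ is the common value of the Rossby and Froude numbers. The domain is
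\[
\mathcal D=E\times\R\times\T,\qquad \T=\R/2\pi\mathbb Z,\qquad E=\R\ \text{ or }\ E=\T,
\]
and we impose
\begin{equation}\label{sym}
(v,\theta)|_{t=0}=(v_0,\theta_0),\qquad v\ \text{is even in }z,\qquad w,\theta\ \text{are odd in }z.
\end{equation}
Restricted to $0<z<\pi$, such solutions are flows between two rigid lids.

Without the advection terms, the system separates into barotropic Rossby waves and, for each vertical mode, the Kelvin, Yanai, Rossby and Poincar\'e waves of Matsuno \cite{Mat}. Much of tropical dynamics rests on the premise that these waves describe the nonlinear flow for small $\e$. To justify it one must first show that solutions exist on a time interval that does not shrink with $\e$. There are two obstacles.

The first is the coefficient $y/\e$. The classical theory of fast singular limits \cite{Sc,EM,BMN} concerns large terms with constant coefficients, whereas differentiating \eqref{pe1} in $y$ creates a term of size $1/\e$. This difficulty has been overcome for the one-layer shallow water model. Dutrifoy and Majda \cite{DM06,DM07} obtained uniform estimates in spaces built on the Hermite operator. Dutrifoy, Majda and Schochet \cite{DMS} simplified the argument by means of a commuting operator, and Mullaert \cite{Mu} showed that the life-span tends to infinity in their long-wave scaling. Gallagher and Saint-Raymond \cite{GSR} analyzed the viscous model and its resonances. Cheng and Schochet \cite{CS19,CS26} treated shallow water on rotating surfaces and on the sphere. We know of no corresponding result for the continuously stratified system \eqref{pe1}--\eqref{pe4}, in any function space.

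The second obstacle is that, unlike shallow water, the inviscid PEs are not a symmetric hyperbolic system: $w$ is one horizontal derivative less regular than $v$. Without stratification they are ill-posed in Sobolev spaces and can blow up, at every rate of rotation \cite{Re,HN,CINT,ILT}. Bianchini, Coti Zelati and Ertzbischoff \cite{BCE} proved ill-posedness near certain stably stratified shear flows that violate the Miles--Howard criterion \cite{Mi,Ho}, and they list well-posedness of the stratified system in finite regularity as an open problem. Positive results use analytic data \cite{KTVZ}, a convexity condition in the homogeneous $2D$ case \cite{MW}, or some dissipation \cite{CLT,BD}. The closest result on the life-span is due to Ghoul, Ibrahim, Lin and Titi \cite{GILT}. They showed that a large constant Coriolis parameter prolongs the life-span in the unstratified case, for analytic data whose baroclinic mode is small in a Sobolev norm. See \cite{LLT} for the case of vertical viscosity.

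In this paper we remove both obstacles. We prove existence on a time interval independent of $\e$ for arbitrarily large data of finite regularity. For $E=\R$ we prove that the life-span tends to infinity and that Matsuno's linear theory is valid on every bounded time interval. The solutions we construct have three derivatives fewer than the data.

The proof has three ingredients. First, the Hermite operators that \cite{DM06,DMS} attach to the individual vertical modes fit together into one differential operator, with principal part $-\partial_x^2-\partial_y^2-(1+y^2)\partial_z^2$. It commutes with the large terms, including the barotropic ones. Second, we estimate the half-order integral of the solution along particle paths instead of the solution itself. This turns the term that loses a derivative into a time derivative, and it is a time-dependent form of Howard's substitution \cite{Ho}. We apply it to the Lagrangian components of vector fields, because the barotropic flow is not trapped near the equator and componentwise integration would leave errors that grow with $|y|$. Third, on $\R^2$ all quadratic interactions of free waves vanish as $\e\to0$, although Kelvin waves do not disperse. As in \cite{BMN,GILT}, long time existence then follows by comparison with a limit flow that exists globally.

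Section 2 contains the functional setting, the commuting operator and the half-order calculus. In section 3 we prove local well-posedness, uniformly in $\e$ (Theorem \ref{thm-local}). Section 4 treats long time existence near zonal jets (Theorem \ref{thm-jet}). The main result, Theorem \ref{thm-main}, is stated and proved in section 5. The appendix contains the estimates of the nonlinear terms and two auxiliary lemmas.

\section{Preliminaries}

Throughout the paper, $s=2r\geq18$ is a fixed even integer, and constants may depend on it.

\subsection{Functional settings}
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\mathcal D)$, $\nabla_3=(\nabla,\partial_z)$, and $\overline f$ for the mean of $f$ in $z$. Let
\[
Z=(Z_1,Z_2,Z_3,Z_4)=(\partial_x,\partial_y,\partial_z,y\partial_z).
\]
The symbol $Z^\alpha$ stands for a product of $|\alpha|$ of these fields, in any order. We denote by $O_j$ any linear combination, with constant matrix coefficients, of such products with $|\alpha|\le j$. Let $X^j$ be the space with norm
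\[
\|f\|_j^2=\sum_{|\alpha|\le j}\|Z^\alpha f\|^2 .
\]
The fields are skew-symmetric, and their only nonzero commutator is $[\partial_y,y\partial_z]=\partial_z$. Hence $[O_j,Z^\alpha]=O_{j+|\alpha|-1}$. By truncation and mollification, $C_c^\infty$ is dense in $X^j$. We have $X^2\subset H^2\subset L^\infty$, and integration by parts gives the interpolation inequality $\|f\|_j^2\lesssim\|f\|_{j-1}\|f\|_{j+1}$. If $\overline f=0$, then $\|f\|\le\|\partial_zf\|$, and $\partial_z^{-1}f$ denotes the primitive with zero mean.

For $U=(v_1,v_2,\theta)$ define
\[
H=9-\sum_{i=1}^4Z_i^2,\qquad \Lambda U=\big(Hv_1+2\partial_z\theta,\ Hv_2,\ H\theta-2\partial_zv_1\big).
\]

\begin{lemma}\label{lem-ell}
For $j\ge0$ and $U\in X^{j+2}$ one has $\|U\|_{j+2}\lesssim\|\Lambda U\|_j$. The same holds for $H$ acting on scalars.
\end{lemma}

\begin{proof}
Since $4|\langle\partial_z\theta,v_1\rangle|\le\frac12\|\partial_z\theta\|^2+8\|v_1\|^2$, we have $\langle\Lambda U,U\rangle\ge\frac12\|U\|_1^2$. Applying this to $Z_iU$ gives $\|U\|_2^2\lesssim(\|\Lambda U\|+\|U\|_1)\|U\|_2$, which proves the case $j=0$. For $j\ge1$, apply that case to $Z^\alpha U$, $|\alpha|\le j$. This yields $\|U\|_{j+2}\lesssim\|\Lambda U\|_j+\|U\|_{j+1}$, and the last term is controlled by the case $j-1$.
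\end{proof}

\subsection{Projections and the regularized system}
Let $\cH$ be the space of $U=(v,\theta)\in L^2$ with $v$ even in $z$, $\theta$ odd in $z$, and $\nabla\cdot\overline v=0$. On functions with these parities, the orthogonal projection $\mathbb P$ onto $\cH$ is the $2D$ Leray projection of the barotropic mode $\overline v$. It is bounded on $X^j$ and commutes with $\Lambda$. For $U\in\cH$ put
\begin{gather*}
w[U]=-\partial_z^{-1}\nabla\cdot v,\qquad b[U]=(v,w[U]),\qquad B(U,U')=\mathbb P\big(b[U]\cdot\nabla_3U'\big),\\
\cL U=\big(\partial_x\Delta^{-1}\overline v+y(v-\overline v)^\perp+\nabla\partial_z^{-1}\theta,\ w[U]\big),\qquad
\cW U=\big(-\nabla\partial_z^{-1}w[U],\ 0\big),
\end{gather*}
where $\Delta=\partial_x^2+\partial_y^2$. The field $y\overline v^\perp-\partial_x\Delta^{-1}\overline v$ is curl free, and for $E=\T$ its first component has zero mean in $x$. It is therefore a gradient, which can be absorbed in the pressure.

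To construct solutions we add a vertical friction, as in \cite{CLT}: we replace \eqref{pe2} by $\partial_zp=\theta-\delta w$, with $\delta\ge0$. The resulting system is equivalent to
\begin{equation}\label{eq}
\partial_tU+\e^{-1}(\cL+\delta\cW)U+B(U,U)=0,\qquad U(0)=U_0,
\end{equation}
and $\delta=0$ is \eqref{pe1}--\eqref{sym}. Note that $\langle\cW U,U'\rangle=\langle w[U],w[U']\rangle$.

Set $\ell(U)=\|\partial_x\Delta^{-1}\overline v\|$. If $E=\T$, then $\ell(U)\le\|U\|$. If $E=\R$, then $\ell(U)$ is finite whenever $\overline v$ has a stream function in $L^2$. The Poincar\'e inequality in $z$ gives $\|y(v-\overline v)\|_j\lesssim\|v\|_{j+1}$. Hence
\begin{equation}\label{bounds}
\begin{gathered}
\|w[U]\|_j\lesssim\|U\|_{j+1},\qquad \|\cL U\|_j\lesssim\|U\|_{j+1}+\ell(U),\\
\|Z\cL U\|_j+\|\cW U\|_j\lesssim\|U\|_{j+2},\qquad
\|B(U,U')\|_j\lesssim\|U\|_{j+1}\|U'\|_{j+1},
\end{gathered}
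\end{equation}
the last one for $j\ge4$. Our data belong to
\[
\cX_\varrho=\{U_0\in\cH\cap X^s:\ \|U_0\|_s+\ell(U_0)\le\varrho\},\qquad\varrho>0.
\]
Every $U_0\in\cH\cap C_c^\infty$ lies in some $\cX_\varrho$.

We show below that $\cL$ generates a unitary group. By a \emph{solution} on $[0,T]$ we mean a function $U\in C([0,T];\cH\cap X^{s-4})$ with $\ell(U_0)<\infty$ that satisfies Duhamel's formula for \eqref{eq}. The vertical mean of the nonlinearity is $\mathbb P\,\nabla\cdot\overline{v\otimes v}$, so
\begin{equation}\label{ell}
\ell(U(t))\le\ell(U_0)+C\int_0^t\|U\|_2^2\,dt' ,
\end{equation}
and every solution is a classical one.

\subsection{Equatorial waves and a commuting operator}\label{sec-waves}
Let $\tau=t/\e$ be the fast time. We recall Matsuno's decomposition \cite{Mat} of $\partial_\tau U+\cL U=0$. On barotropic fields, $\cL=\partial_x\Delta^{-1}$ and $\Lambda=9-\Delta$. For $m\ge1$ put $c=1/m$. Let $h_n(y)$, $n\geq 0$, be the normalized eigenfunctions of $-\partial_y^2+m^2y^2$, with eigenvalues $(2n+1)m$, and let $h_n=0$ for $n<0$. For $n\ge-1$, the \emph{block} $(m,n)$ consists of the fields $v=\widehat v\cos mz$, $\theta=-\eta\sin mz$ with
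\[
\tfrac1{\sqrt2}(\widehat v_1\pm\eta)=f_\pm(x)h_{n\pm1}(y),\qquad \widehat v_2=f_0(x)h_n(y).
\]
The blocks and the barotropic fields give an orthogonal decomposition of $\cH$. On a block the linear equation reads
\begin{gather*}
(\partial_\tau+c\partial_x)f_+=\sqrt{c(n+1)}\,f_0,\qquad(\partial_\tau-c\partial_x)f_-=\sqrt{cn}\,f_0,\\
\partial_\tau f_0=-\sqrt{c(n+1)}\,f_+-\sqrt{cn}\,f_-,
\end{gather*}
where components with a negative Hermite index are omitted. On the same block $\Lambda$ is the scalar operator $9-\partial_x^2+m^2+(2n+1)m$.

Thus $\cL$ is skew-adjoint, $\Lambda\ge1$ is self-adjoint, and they commute. The projection $\Pi_N=\mathbf 1_{[1,N]}(\Lambda)$ involves finitely many blocks and bounded frequencies, so it maps $\cH$ into every $X^j$. By Lemma \ref{lem-ell}, the domain of $\Lambda^j$ is $\cH\cap X^{2j}$, with equivalent norms. Hence there is $c_s\geq1$ such that
\begin{equation}\label{free}
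\|e^{-\tau\cL}\Pi_NU_0\|_s\le c_s\|U_0\|_s\qquad\text{for all }\tau\text{ and }N.
\end{equation}

For waves proportional to $e^{i(\xi x-\Omega\tau)}$ one finds $\Omega=c\xi$ if $n=-1$ (Kelvin waves), and
\begin{equation}\label{disp}
\Omega(\Omega-c\xi)=c\quad(n=0),\qquad \Omega^3-\big(c^2\xi^2+(2n+1)c\big)\Omega-c^2\xi=0\quad(n\ge1).
\end{equation}
These roots are the eigenvalues of a Hermitian matrix that is affine in $\xi$. They can therefore be labelled as real-analytic functions of $\xi\in\R$ \cite[Chapter II]{Ka}.

\emph{No root of \eqref{disp} is affine in $\xi$.} Indeed, let $\Omega=a\xi+a'$ and compare powers of $\xi$. In both cases the leading power gives $a\in\{0,\pm c\}$, and the next one gives $a'=0$. For $n=0$ this contradicts $a'^2=c$. For $n\ge1$ it forces $a=-c/(2n+1)$, again a contradiction.

We also need the commutation of $\Lambda$ and $\cL$ in local form, with the pressure and with source terms.

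\begin{lemma}\label{lem-comm}
Let $(v,\theta,w,p)$ be smooth with $\nabla\cdot v+\partial_zw=0$, and set
\[
f=\partial_\tau v+yv^\perp+\nabla p,\qquad g=\partial_\tau\theta+w,\qquad h=\partial_zp-\theta .
\]
Let $(v',\theta')=\Lambda(v,\theta)$, $w'=Hw+2y\partial_zv_2-2\partial_x\theta$ and $p'=Hp-2v_1$. Then $\nabla\cdot v'+\partial_zw'=0$, and the corresponding sources are
\[
(f',g')=\Lambda(f,g)+(0,-2y\partial_zh,2\partial_xh),\qquad h'=Hh .
\]
\end{lemma}

\begin{proof}
We use $[H,y]=-2\partial_y$ and $[H,\partial_y]=2y\partial_z^2$. They give $\nabla\cdot v'+\partial_zw'=H(\nabla\cdot v+\partial_zw)$ and
\begin{align*}
f_1'-Hf_1&=2\partial_z\partial_\tau\theta-2\nabla\cdot v=2\partial_zg,\\
f_2'-Hf_2&=2y\partial_z\theta-2y\partial_z^2p=-2y\partial_zh,\\
g'-Hg&=-2\partial_z(\partial_\tau v_1-yv_2)-2\partial_x\theta=-2\partial_zf_1+2\partial_xh .
\end{align*}
The identity for $h'$ is immediate.
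\end{proof}

\subsection{Integration of order one half along particle paths}\label{sec-half}
Let $b=(V,W)$ be a divergence-free field and $\Theta$ a scalar on $[0,\tau_*]\times\mathcal D$, with $V$ even and $W$ odd in $z$. Assume that
\begin{equation}\label{H}
|Z^\alpha\partial_\tau^j(b,\Theta)|\le M\qquad\text{for }j\le1,\ |\alpha|\le3,\quad\text{and for }j=2,\ |\alpha|=1 .
\end{equation}
Here and in sections 3.1--3.3, implicit constants depend only on $M$ and $s$, and $\e\le\e_0(M,s)$ is small. Nothing depends on $\tau_*$.

Let $D=\partial_\tau+\e b\cdot\nabla_3$. The flow of $\e b$ preserves the measure. We identify each function with its composition with the flow, so that $D$ becomes the time derivative at a fixed particle label. In these variables define
\[
Kf(\tau)=\int_0^\tau\kappa(\tau-\rho)f(\rho)\,d\rho,\qquad \kappa(\tau)=\frac{e^{-\tau}}{\sqrt{\pi\tau}} .
\]
For a given $\tau\le\tau_*$ we write $|f|_p$ for the norm of $L^p(0,\tau;L^2(\mathcal D))$. Then $|Kf|_p\le|f|_p$, and $K$ preserves parity in $z$. The operator $R=K^2$ has kernel $e^{-(\tau-\rho)}$ and inverts $1+D$ with zero initial value. For $f$ that is $C^1$ in time,
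\begin{equation}\label{DK}
Kf(0)=0,\qquad DKf=KDf+\kappa f(0).
\end{equation}

For a matrix kernel $k(\tau,\rho)$, which may depend on the label, set
\[
S_kf(\tau)=\int_0^\tau e^{-(\tau-\rho)}k(\tau,\rho)f(\rho)\,d\rho .
\]
We say that $S_k$ has \emph{class 0} if $|k|\lesssim e^{(\tau-\rho)/2}$. It has \emph{class 1} if $\partial_\tau k$ and $\partial_\rho k$ also obey this bound, and \emph{class 2} if in addition $\partial_\tau\partial_\rho k$ does. For class 0, Young's inequality gives $|S_kf|_q\lesssim|f|_p$ whenever $p\le q$. For class 1,
\begin{equation}\label{DS}
DS_kf=k(\tau,\tau)f+S_{\partial_\tau k-k}f,\qquad S_kDf=k(\tau,\tau)f-S_{k+\partial_\rho k}f,
\end{equation}
where the second identity assumes $f(0)=0$. Finally, put
\[
g^\mu(\tau,\rho)=\frac1\pi\int_0^1g\big(\rho+\lambda(\tau-\rho)\big)\sqrt{\frac{1-\lambda}{\lambda}}\,d\lambda,\qquad\text{so that}\quad g^\mu(\tau,\tau)=\tfrac12g(\tau).
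\]

\begin{lemma}\label{lem-K}
If the matrix $a$ is $C^1$ along particle paths, then
\begin{equation}\label{Ka}
K(af)=aKf-S_{(Da)^\mu}Kf .
\end{equation}
In particular, $|K(af)|_p\lesssim|Kf|_p$ if $a$ and $Da$ are bounded.
\end{lemma}

\begin{proof}
By Fubini's theorem, $K(aK\varphi)=S_{a^\circ}\varphi$, where
\[
a^\circ(\tau,\rho)=\frac1\pi\int_0^1\frac{a(\rho+\lambda(\tau-\rho))}{\sqrt{\lambda(1-\lambda)}}\,d\lambda .
\]
By density we may assume that $f$ is $C^1$ in time. Take $\varphi=(1+D)Kf$, for which $K\varphi=f$. Then $K(af)=\int_0^\tau a^\circ\,\partial_\rho\big(e^{-(\tau-\rho)}Kf(\rho)\big)d\rho$. Integrate by parts, using $a^\circ(\tau,\tau)=a(\tau)$ and $\partial_\rho a^\circ=(Da)^\mu$.
\end{proof}

Let $A$ be the Jacobian matrix of the flow. Then $DA=\e(\nabla_3b)A$, where $(\nabla_3b)_{ij}=\partial_jb_i$. For fields with three components define
\[
K^\sharp\bu=AK(A^{-1}\bu),\qquad K^\flat\bu=A^{-T}K(A^T\bu),\qquad J(u,\omega)=(u^\perp,0).
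\]

\begin{lemma}\label{lem-geo}
\begin{enumerate}
\item[(a)] $K^\sharp$ preserves divergence-free fields, and $\nabla_3K=K^\flat\nabla_3$. Moreover, $K^\sharp=(1+\e S_1)K$ and $K^\flat=(1+\e S_2)K$, where $S_1,S_2$ have class 2 and their kernels satisfy
\[
k_1(\tau,\tau)=\tfrac12\nabla_3b,\qquad k_2(\tau,\tau)=-\tfrac12(\nabla_3b)^T .
\]
\item[(b)] $K^\flat(yJ\bu)=yJK^\sharp\bu+\e S_3K^\sharp\bu+\e S_4K^\flat J\bu$. Here $S_3$ has class 2, the matrix $k_3(\tau,\tau)$ is antisymmetric, and $S_4$ has class 1.
\item[(c)] For $U\in C([0,\tau_*];X^s)$,
\[
\sum_{|\alpha|\le s}|KZ^\alpha U|_p\lesssim|K\Lambda^rU|_p .
\]
The same holds for $H$ acting on scalars.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The operator $K$ commutes with derivatives in the label. In the label variables, $A^T\nabla_3q$ is the gradient of $q$. By Piola's identity, $\bu$ is divergence free if and only if $A^{-1}\bu$ is divergence free in those variables. This proves the first sentence. Formula \eqref{Ka} gives
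\[
k_1=A(\tau)\big(A^{-1}\nabla_3b\big)^\mu,\qquad k_2=-A(\tau)^{-T}\big(A^T(\nabla_3b)^T\big)^\mu .
\]
We have $|A(\tau_1)A(\tau_2)^{-1}|\le e^{C\e|\tau_1-\tau_2|}$, and $D^j\nabla_3b$ is bounded for $j\le2$ by \eqref{H}. Hence both operators have class 2.

(b) Since $Dy=\e V_2$, \eqref{Ka} gives $K^\flat(yJ\bu)=yK^\flat J\bu+\e S_4K^\flat J\bu$ with $k_4=-V_2^\mu A(\tau)^{-T}A(\rho)^T$. This has class 1 because $DV_2$ is bounded. Next,
\[
D(A^TJA)=\e A^TGA,\qquad G=(\nabla_3b)^TJ+J\nabla_3b .
\]
Apply \eqref{Ka} to $A^TJ\bu=(A^TJA)(A^{-1}\bu)$. This gives $yK^\flat J\bu=yJK^\sharp\bu+\e S_3K^\sharp\bu$ with
\[
k_3=-y(\tau)A(\tau)^{-T}(A^TGA)^\mu A(\rho)^{-1}.
\]
The matrix $G$ is antisymmetric. Its horizontal block is $(\nabla\cdot V)J=-(\partial_zW)J$, and its other nonzero entries are $\pm\partial_zV_i$. So \emph{every entry of $yG$ is zero or, up to sign, a component of $Z_4b$}. Since $Dy$ and $D^2y$ are bounded, \eqref{H} shows that $D^jG$ and $yD^jG$ are bounded for $j\le2$. Together with $|y(\tau_1)-y(\tau_2)|\lesssim|\tau_1-\tau_2|$, this shows that $S_3$ has class 2.

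(c) Let $\mathbf Zf=(Z^\alpha f)_{|\alpha|\le2}$. Then $D\mathbf Z=\mathbf ZD+\e\mathcal C\mathbf Z$ with a bounded matrix $\mathcal C$. Solve $D\Gamma=-\e\Gamma\mathcal C$, $\Gamma(0)=I$. The spatial operator $\Gamma\mathbf Z$ commutes with $D$. It is therefore independent of time in the label variables, and so it commutes with $K$. By \eqref{Ka},
\[
\mathbf ZKf=\Gamma^{-1}K(\Gamma\mathbf Zf)=(1+\e S)K\mathbf Zf
\]
with $S$ of class 0. Since $\Lambda=O_2$, Lemma \ref{lem-ell} gives
\[
|K\mathbf ZU|_p\lesssim|\mathbf ZKU|_p\lesssim|\Lambda KU|_p\lesssim|K\Lambda U|_p+\e|K\mathbf ZU|_p,
\]
and the last term is absorbed. The induction in the proof of Lemma \ref{lem-ell} uses only this second-order estimate and identities with constant coefficients. It therefore gives $\sum_{|\alpha|\le j+2}|KZ^\alpha U|_p\lesssim\sum_{|\alpha|\le j}|KZ^\alpha\Lambda U|_p$ for $j\le s-2$. Iterate this $r$ times.
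\end{proof}

\section{Local in time well-posedness}

In this section $E=\R$ or $E=\T$.

\begin{theorem}\label{thm-local}
For every $\varrho>0$ there are $T,\e_0,C>0$ with the following property. For $0<\e\le\e_0$ and $U_0\in\cX_\varrho$, system \eqref{pe1}--\eqref{sym} has a unique solution on $[0,T]$, and
\[
\sup_{[0,T]}\big(\|U\|_{s-3}+\ell(U)\big)\le C .
\]
Two such solutions satisfy $\sup_{[0,T]}\|U^1-U^2\|\le C\|U_0^1-U_0^2\|^{1/2}$.
\end{theorem}

Sections 3.1--3.3 are written in the fast time $\tau$.

\subsection{The linearized system}
Assume \eqref{H}, and put $\nu=1+\e\partial_z\Theta$ and $V_z=\partial_zV$. Consider, for a divergence-free field $\bu=(u,\omega)$,
\begin{equation}\label{lin}
\begin{aligned}
&Du+\e\omega V_z+yu^\perp+\nabla q=f,\\
&D\zeta+\omega=g,\qquad \partial_zq-\nu\zeta+\delta\omega=\delta h .
\end{aligned}
\end{equation}
The plain $L^2$ estimate fails uniformly in $\delta$ because of the term $\e\langle\omega V_z,u\rangle$.

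\begin{proposition}\label{prop-lin}
Let $0\le\delta\le\e$. Suppose that \eqref{lin} holds with $\bu,\zeta\in C^1_\tau L^2\cap C_\tau H^3$, $f,g,h\in C_\tau L^2$, and $q,\nabla_3q$ continuous. Then, for every $\tau\le\tau_*$,
\[
|K(u,\zeta)|_\infty^2+\delta|K\omega|_2^2\lesssim I^2,
\]
where
\[
I^2=\|(u,\zeta)(0)\|^2+\e|K(u,\zeta)|_2^2+\e^{-1}|K(f,g)|_2^2+\delta|Kh|_2^2 .
\]
\end{proposition}

\begin{proof}
A tilde denotes the image under $K$. Let $\mathbf e=(0,0,1)$ and
\[
\mathcal E=|(\wt u,\wt\zeta)|_\infty,\qquad d=\delta^{1/2}|\wt\omega|_2,\qquad \psi=\wt u-\e V_z\wt\zeta .
\]

\emph{Step 1: three classes of terms.} We use the following symbols for any function with the stated bounds:
\begin{itemize}
\item $\cA$: a function $\varphi$ with $|\varphi|_\infty\lesssim\mathcal E+I$ and $\e^{1/2}|\varphi|_2\lesssim I$;
\item $\cF$: a sum $F_1+F_2$ with $|F_1|_1+\e^{-1/2}|F_2|_2\lesssim I$;
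\item $\cA^1$: a function $\varphi=\cA$ with $D\varphi=\cA+\cF$.
\end{itemize}
Thus $\wt u,\wt\zeta,\psi$ are of type $\cA$, and $\e\cA=\cF$. The functions $\wt f,\wt g,\kappa u(0),\kappa\zeta(0)$ are of type $\cF$. The types $\cA$ and $\cF$ are stable under multiplication by bounded functions. An operator of class 0 preserves both types, and it also maps $\cF$ to $\cA$. Let $\varphi$ be $\psi$ or $\wt\zeta$; both vanish initially. By \eqref{DS},
\begin{equation}\label{rules}
\begin{aligned}
&S_k(\cA+\cF)=\cA^1,\qquad S_kD\varphi=\cA&&\text{for class 1},\\
&S_kD\varphi=k(\tau,\tau)\varphi+\cA^1&&\text{for class 2}.
\end{aligned}
\end{equation}
Call a quantity \emph{negligible} if its modulus is at most $CI(I+\mathcal E+d)+C\e(I+\mathcal E+d)^2$. The time integral of $\langle\cF,\cA\rangle$ over $[0,\tau']$, $\tau'\le\tau$, is negligible. After an integration by parts in time, so is that of $\e\langle D\varphi,\cA^1\rangle$.

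\emph{Step 2: the velocity.} By \eqref{DK}, the equation for $\zeta$ gives
\begin{equation}\label{omega}
\wt\omega=-D\wt\zeta+\cF .
\end{equation}
Let $\bU=K^\sharp\bu=(1+\e S_1)\wt\bu$, which is divergence free. By \eqref{rules} and \eqref{omega}, $S_1\wt\bu=-\frac12\wt\zeta\,\partial_zb+\cA^1$. Hence the horizontal and vertical parts of $\bU$ are
\begin{equation}\label{U}
\bU_h=\psi+\tfrac\e2V_z\wt\zeta+\e\cA^1,\qquad \bU_3=-D\wt\zeta+\cF .
\end{equation}

\emph{Step 3: the momentum equation.} Put $\mathbf m=(Du+\e\omega V_z-f,\,-\nu\zeta)$. The first and third equations of \eqref{lin} read
\[
\mathbf m+\delta(\omega-h)\mathbf e+yJ\bu+\nabla_3q=0 .
\]
Apply $K^\flat$. By Lemma \ref{lem-geo},
\begin{equation}\label{mom}
\bY+\delta(1+\e S_2)(\wt\omega-\wt h)\mathbf e+yJ\bU+\nabla_3\wt q=0,
\end{equation}
where $\bY=(1+\e S_2)\wt{\mathbf m}+\e S_3\bU+\e S_4K^\flat J\bu$.

By \eqref{Ka} and \eqref{H}, $K(\omega V_z)=V_z\wt\omega+S\wt\omega$ and $K(\nu\zeta)=\nu\wt\zeta+\e S'\wt\zeta$, with $S,S'$ of class 1. Using \eqref{DK}, \eqref{rules} and \eqref{omega}, we find
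\[
\wt{\mathbf m}=\big(D\psi+\cF,\ -\nu\wt\zeta+\e\cA^1\big),\qquad S_2\wt{\mathbf m}=-\tfrac12(\nabla_3b)^T(\psi,0)+\cA^1 .
\]
The vertical component of $(\nabla_3b)^T(\psi,0)$ is $V_z\cdot\psi$. By \eqref{U}, $S_3\bU=-\wt\zeta\,k_3(\tau,\tau)\mathbf e+\cA^1$, and the first term has no vertical component because $k_3(\tau,\tau)$ is antisymmetric. Finally, $J\bu$ does not involve $\omega$, so $K^\flat J\bu=\cA$ and $S_4K^\flat J\bu=\cA^1$. Altogether,
\begin{equation}\label{Y}
\bY_h=D\psi+\cF,\qquad \bY_3=-\nu\wt\zeta-\tfrac\e2V_z\cdot\psi+\e\cA^1 .
\end{equation}

\emph{Step 4: the energy identity.} At each positive time, \eqref{mom} shows that $yJ\bU+\nabla_3\wt q\in L^2$. By Lemma \ref{lem-orth}, this field is orthogonal to $\bU$. Take the inner product of \eqref{mom} with $\bU$ and integrate over $[0,\tau']$.

Since $\bU=(1+\e S_1)\wt\bu$ and $\delta^{1/2}|(\wt u,\wt h)|_2\lesssim I$, the friction term contributes $\delta\int_0^{\tau'}\|\wt\omega\|^2$ plus a negligible quantity. By \eqref{U} and \eqref{Y}, the contribution of $\langle\bY,\bU\rangle$ is, up to negligible quantities,
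\[
\int_0^{\tau'}\Big(\big\langle D\psi,\psi+\tfrac\e2V_z\wt\zeta\big\rangle+\big\langle\nu\wt\zeta+\tfrac\e2V_z\cdot\psi,D\wt\zeta\big\rangle\Big)d\rho .
\]
The two cross terms have the same coefficient, so they combine into a time derivative. The terms in which $D$ falls on $\nu$ or on $\e V_z$ have the form $\langle\e\cA,\cA\rangle$. We conclude that
\begin{equation}\label{energy}
\frac12\int_{\mathcal D}\Big(|\psi|^2+\nu\wt\zeta^{\,2}+\e\,\wt\zeta\,V_z\cdot\psi\Big)(\tau')+\delta\int_0^{\tau'}\|\wt\omega\|^2d\rho
\end{equation}
is negligible. For small $\e$ the first integrand is comparable to $|\wt u|^2+\wt\zeta^{\,2}$. Taking the supremum over $\tau'\le\tau$ gives $\mathcal E^2+d^2\lesssim I(I+\mathcal E+d)+\e(I+\mathcal E+d)^2$, and the claim follows.
\end{proof}

\subsection{Energy estimates}
Let $U$ be a solution of \eqref{eq} with $0\le\delta\le\e^2$, such that
\begin{equation}\label{low}
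\|U\|_{s-4}+\ell(U)\le M\qquad\text{on }[0,\tau_*].
\end{equation}
In the fast time, $\partial_\tau U=-(\cL+\delta\cW)U-\e B(U,U)$. So \eqref{bounds} bounds $\partial_\tau U$ in $X^{s-6}$ and $Z\partial_\tau^2U$ in $X^{s-9}$. Consequently \eqref{H} holds for $b=b[U]$ and $\Theta=\theta$, with a constant depending only on $M$. Moreover, since $r\ge9$,
\begin{equation}\label{lowfac}
|a|+|\partial_\tau a|+|Da|\lesssim1\qquad\text{for }a=Z^\alpha U\text{ or }Z^\alpha w,\quad|\alpha|\le r .
\end{equation}

\begin{proposition}\label{prop-tame}
Assume in addition that $U\in C([0,\tau_*];X^j)$ for all $j$. Then
\[
\|U(\tau)\|_{s-3}\lesssim1+e^{C\e\tau}\|U_0\|_s,\qquad 0\le\tau\le\tau_* .
\]
\end{proposition}

\begin{proof}
Let $K$ be built on $b=b[U]$, and put $\cN_p=\sum_{|\alpha|\le s}|KZ^\alpha U|_p$.

\emph{Step 1: a closed estimate for $\cN_\infty$.} The solution satisfies the linear equations of Lemma \ref{lem-comm} with sources $(f,g)=-\e b\cdot\nabla_3U$ and $h=-\delta w$. Apply that lemma $r$ times. We obtain a divergence-free field $(u,\omega)$, a scalar $\beta$ and a pressure $q$, with
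\[
(u,\beta)=\Lambda^rU,\qquad \omega=H^rw+O_{s-1}U .
\]
Their sources are $-\e\Lambda^r(b\cdot\nabla_3U)+\delta O_{s-1}w$ and $-\delta H^rw$. By the Leibniz formula \eqref{leib},
\begin{align*}
&Du+\e\omega\,\partial_zv+yu^\perp+\nabla q=\e\cR+\delta O_{s-1}w,\\
&D\beta+\nu\omega=\e\cR+\delta O_{s-1}w,\qquad \partial_zq-\beta+\delta\omega=\delta O_{s-1}U,
\end{align*}
where $\cR$ denotes remainders in the sense of the appendix. With $\zeta=\beta/\nu$ this is system \eqref{lin}. The source of the second equation is divided by $\nu$ and acquires the term $\beta D(\nu^{-1})=-\e\beta\nu^{-2}D\partial_z\theta$. By \eqref{H}, Lemma \ref{lem-K} applies to these coefficients.

Lemma \ref{lem-rem} gives $|K\cR|_2\lesssim\cN_2+\|U_0\|_s$. Lemma \ref{lem-geo}(c) gives
\[
|KO_{s-1}w|_2\lesssim|KH^rw|_2\lesssim|K\omega|_2+\cN_2,\qquad \cN_\infty\lesssim|K(u,\zeta)|_\infty .
\]
Hence Proposition \ref{prop-lin} yields
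\[
\cN_\infty^2+\delta|K\omega|_2^2\lesssim\|U_0\|_s^2+\e\cN_2^2+\e^{-1}\delta^2|K\omega|_2^2 .
\]
The last term is absorbed, since $\e^{-1}\delta^2\le\e\delta$. Also $\cN_2(\tau)^2\lesssim\int_0^\tau\cN_\infty(\rho)^2d\rho$. By the Gr\"onwall inequality,
\begin{equation}\label{Ninf}
\cN_\infty(\tau)\lesssim e^{C\e\tau}\|U_0\|_s .
\end{equation}

\emph{Step 2: return to the usual norms.} Let $R_0$ be the inverse of $1+\partial_\tau$ with zero initial value, acting at a fixed point of $\mathcal D$. It commutes with all time-independent spatial operators. We have $R_0f=Rf+\e R_0(b\cdot\nabla_3Rf)$ and $\nabla_3Rf=K^\flat K^\flat\nabla_3f$. Therefore $|R_0f|_\infty\lesssim|Kf|_\infty+|K\nabla_3f|_\infty$, and
\begin{equation}\label{R0}
\sup_{[0,\tau]}\|R_0U\|_{s-1}\lesssim\cN_\infty .
\end{equation}
Applying $R_0$ to the equation gives
\[
U=e^{-\tau}U_0+R_0U-(\cL+\delta\cW)R_0U-\e\,\mathbb PR_0(b\cdot\nabla_3U).
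\]
By \eqref{bounds}, \eqref{low} and \eqref{R0}, the two middle terms are $O(1+\cN_\infty)$ in $X^{s-3}$. For $|\alpha|\le s-3$, $Z^\alpha(b\cdot\nabla_3U)$ is a sum of products $a\varphi$, with $a$ as in \eqref{lowfac} and with $\varphi=O_{s-2}U$ or $\varphi=O_{s-3}w$. Since
\[
R_0(a\varphi)=aR_0\varphi-R_0\big((\partial_\tau a)R_0\varphi\big),
\]
\eqref{R0} shows that the last term is $O(\cN_\infty)$ in $X^{s-3}$. We conclude by \eqref{Ninf}.
\end{proof}

\subsection{Uniqueness and dependence on the initial data}

\begin{lemma}\label{lem-stab}
Let $U^1,U^2$ be solutions of \eqref{eq} with the same $\e$ and the same $\delta\in[0,\e^2]$, both satisfying \eqref{low}. Then
\[
\|(U^1-U^2)(\tau)\|\lesssim e^{C\e\tau}\|U_0^1-U_0^2\|^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $(V,\Theta)=\frac12(U^1+U^2)$ and $b=\frac12(b[U^1]+b[U^2])$; these satisfy \eqref{H}. Write $\varphi=U^1-U^2=(u,\nu\zeta)$ and $\omega=w[\varphi]$. With this symmetric choice,
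\[
b[U^1]\cdot\nabla_3U^1-b[U^2]\cdot\nabla_3U^2=b\cdot\nabla_3\varphi+(u,\omega)\cdot\nabla_3(V,\Theta).
\]
So \eqref{lin} holds with $h=0$, $f=-\e u\cdot\nabla V$ and $g=-\e\nu^{-1}(u\cdot\nabla\Theta+\zeta D\partial_z\Theta)$. Lemma \ref{lem-K}, Proposition \ref{prop-lin} and the Gr\"onwall inequality give $|K\varphi|_\infty\lesssim e^{C\e\tau}\|\varphi(0)\|$.

For $\lambda\ge1$ let $R_\lambda$ be the inverse of $\lambda+D$ with zero initial value. Its norm for $|\cdot|_\infty$ is at most $1/\lambda$, and $R_\lambda=R-(\lambda-1)R_\lambda R$. From $\varphi=e^{-\lambda\tau}\varphi(0)+\lambda R_\lambda\varphi+R_\lambda D\varphi$ we get
\[
|\varphi|_\infty\le\|\varphi(0)\|+2\lambda|K\varphi|_\infty+\lambda^{-1}|D\varphi|_\infty .
\]
Here $|D\varphi|_\infty\lesssim1$. Take $\lambda=\max(1,\|\varphi(0)\|^{-1/2})$, or let $\lambda\to\infty$ if $\varphi(0)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-local}}\label{sec-boot}
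We return to the time $t$, and set up an argument that serves all three theorems. Fix $\varrho,T>0$ and let $M_1=c_s\varrho+1$. By \eqref{ell} there is $M=M(\varrho,T)$ such that \eqref{low} holds for any solution with $\ell(U_0)\le\varrho$, as long as $t\le T$ and $\|U\|_{s-4}\le M_1+1$. Let $\e$ be small enough for sections 3.2 and 3.3 to apply with this $M$.

For $U_0\in\cX_\varrho$ and $0<\delta\le\e^2$, let $U^\delta$ be the smooth solution of \eqref{eq} given by Lemma \ref{lem-reg}, with datum $U_0^\delta=\Pi_{1/\delta}U_0$. Let $T^\delta$ be the largest time in $(0,T]$ up to which $\|U^\delta\|_{s-4}\le M_1$, and put
\[
e^\delta(t)=U^\delta(t)-e^{-t\cL/\e}U_0^\delta .
\]
By Proposition \ref{prop-tame}, \eqref{free} and interpolation, we have on $[0,T^\delta]$
\begin{equation}\label{boot}
\|U^\delta\|_{s-3}\le C_*,\qquad \|e^\delta\|_{s-4}\le C_*\|e^\delta\|^{1/(s-3)},
\end{equation}
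where $C_*=C_*(\varrho,T)$. Put $\eta_0=(2C_*)^{3-s}$.

\begin{lemma}\label{lem-cont}
Let $T'\le T$, and suppose that $\|e^\delta\|\le\eta_0$ on $[0,\min(T',T^\delta)]$ for all small $\delta$. Then $T^\delta\ge T'$ for these $\delta$. Moreover, system \eqref{pe1}--\eqref{sym} has a unique solution $U$ on $[0,T']$, and along a sequence $\delta\to0$ we have $U^\delta(t)\rightharpoonup U(t)$ in $X^{s-3}$ for every $t\in[0,T']$.
\end{lemma}

\begin{proof}
By \eqref{free} and \eqref{boot}, $\|U^\delta\|_{s-4}\le M_1-\frac12$ on $[0,\min(T',T^\delta)]$. Continuity and Lemma \ref{lem-reg} then give $T^\delta\ge T'$.

For fixed $\e$, the family $U^\delta$ is bounded in $L^\infty(0,T';X^{s-3})$, and $\partial_tU^\delta$ is bounded in $L^\infty(0,T';L^2)$. A subsequence therefore converges in $C([0,T'];H^2_{\rm loc})$, and weakly in $X^{s-3}$ at each time. This suffices to pass to the weak limit in Duhamel's formula. The limit $U$ is Lipschitz in time with values in $L^2$, hence continuous with values in $X^{s-4}$.

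If another solution agrees with $U$ up to some time, then its $X^{s-4}$ norm stays below $M_1+1$ a little longer. By Lemma \ref{lem-stab} the two agree on that longer interval. This proves uniqueness.
\end{proof}

To prove Theorem \ref{thm-local}, take $T=1$ above. Since $\delta/\e\le1$, Duhamel's formula gives $\|e^\delta(t)\|\le C(\varrho)t$ on $[0,T^\delta]$. So Lemma \ref{lem-cont} applies with $T'=\min(1,\eta_0/C(\varrho))$, which does not depend on $\e$. The two estimates follow from \eqref{boot}, \eqref{ell} and Lemma \ref{lem-stab}.\qed

\section{Long time existence near zonal jets}

Let $E=\T$. A \emph{zonal jet} is a field $U^*=(u^*(y,z),0,\theta^*(y,z))\in\cH$ in thermal wind balance, $y\partial_zu^*+\partial_y\theta^*=0$. It satisfies $w[U^*]=0$, $\cL U^*=0$ and $B(U^*,U^*)=0$. Hence it is a steady solution of \eqref{eq} for all $\e$ and $\delta$. The following result places no sign or size condition on the jet, and the perturbation is small only in $L^2$.

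\begin{theorem}\label{thm-jet}
Let $E=\T$. For all $\varrho,T>0$ there are $\e_0,\eta,C>0$ with the following property. Let $0<\e\le\e_0$, let $U^*\in\cX_\varrho$ be a zonal jet, and let $U_0\in\cX_\varrho$ satisfy $\|U_0-U^*\|\le\eta$. Then system \eqref{pe1}--\eqref{sym} has a unique solution on $[0,T]$, and
\[
\sup_{[0,T]}\|U-U^*\|\le C\|U_0-U^*\|^{1/2}.
\]
\end{theorem}

\begin{proof}
We use the notation of section \ref{sec-boot}. Lemma \ref{lem-stab} gives $\|U^\delta-U^*\|\le C\|U_0^\delta-U^*\|^{1/2}$ on $[0,T^\delta]$. Since $e^{-t\cL/\e}U^*=U^*$, we have
\[
\|e^\delta\|\le\|U^\delta-U^*\|+\|U_0^\delta-U^*\| .
\]
This is at most $\eta_0$ when $\eta$ and $\delta$ are small. Apply Lemma \ref{lem-cont} with $T'=T$, and let $\delta\to0$.
\end{proof}

\section{Effect of rotation and stratification on the whole $\beta$-plane}

We now take $E=\R$ and arbitrary data. Our main result is the following.

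\begin{theorem}\label{thm-main}
Let $E=\R$. For all $\varrho,T,\eta>0$ there is $\e_0>0$ with the following property. For $0<\e\le\e_0$ and every $U_0\in\cX_\varrho$, system \eqref{pe1}--\eqref{sym} has a unique solution $U$ on $[0,T]$. It is bounded in $X^{s-3}$ by a constant depending only on $\varrho$ and $T$, and
\[
\sup_{0\le t\le T}\big\|U(t)-e^{-t\cL/\e}U_0\big\|_{s-4}\le\eta .
\]
In particular, the life-span tends to infinity as $\e\to0$, uniformly for $U_0\in\cX_\varrho$.
\end{theorem}

\subsection{Interaction of free waves}
Write $f^\e(t)=e^{-t\cL/\e}f$.

\begin{lemma}\label{lem-waves}
For every $T>0$, the quantity
\[
\gamma(\e)=\sup\int_0^T\big|\langle B(f^\e,g^\e),h^\e\rangle\big|\,dt
\]
tends to $0$ as $\e\to0$. The supremum is over $f,g,h\in\cH$ with $\|\Lambda^2f\|,\|\Lambda^2g\|,\|\Lambda^2h\|\le1$.
\end{lemma}

\begin{proof}
The integrand is the modulus of $\langle b[f^\e]\cdot\nabla_3g^\e,h^\e\rangle$, which is bounded by $C\|f^\e\|_2\|g^\e\|_2\|h^\e\|_2$. Since $\|(1-\Pi_N)f^\e\|_2\lesssim N^{-1}$, it suffices to treat $f,g,h$ in the range of $\Pi_N$ for a fixed $N$. Constants may now depend on $N$ and $T$.

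By section \ref{sec-waves}, each component of $b[f^\e]$, $\nabla_3g^\e$ and $h^\e$ is a sum of boundedly many terms of the form
\[
F=\big(e^{-it\Omega(-i\partial_x)/\e}a\big)(x)\,\phi(y,z)\qquad\text{or}\qquad F=\big(e^{-t\partial_x\Delta^{-1}/\e}a\big)(x,y).
\]
Here $\|a\|_{L^2}\lesssim1$, and $\widehat a$ is supported in the ball of radius $\sqrt N$. The profile $\phi$ belongs to a fixed finite set, is a Schwartz function of $y$, and contains a single vertical mode $m\ge1$. We must estimate $\int_0^T|\int_{\mathcal D}F_1F_2F_3|\,dt$ for three such terms.

\emph{Case 1: some factor $F$ is not a Kelvin wave.} We claim that $\|F\|_{L^2(0,T;L^\infty)}\to0$, uniformly in $a$. This suffices, because the other two factors are bounded in $L^\infty(0,T;L^2)$.

For a root of \eqref{disp}, $\Omega''$ is analytic and not identically zero, so its zeros are isolated. The barotropic phase $\xi_1/|\xi|^2$ has Hessian determinant $-4|\xi|^{-6}$ for $\xi\ne0$. So in both cases, given $\mu>0$, there is a cutoff $\chi\in C_c^\infty$ with $0\le\chi\le1$ and two further properties. The phase is smooth with nondegenerate Hessian on the support of $\chi$, and $\chi=1$ on the ball of radius $\sqrt N$ outside a set of measure $\mu$.

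By the Cauchy--Schwarz inequality, the part of $F$ that comes from $(1-\chi)\widehat a$ is $O(\mu^{1/2})$ in $L^\infty$. For the other part, stationary phase \cite[Chapter VIII]{St} bounds the $L^1\to L^\infty$ norm of the propagator with cutoff $\chi^2$ by $C_\chi(\e/|t|)^{1/2}$. The $TT^*$ argument then bounds that part by $C_\chi\e^{1/4}$ in $L^2(0,T;L^\infty)$. Let $\e\to0$ and then $\mu\to0$.

\emph{Case 2: three Kelvin waves.} Now $F_i=a_i(x-t/(m_i\e))\phi_i(y,z)$. If $m_1=m_2=m_3=m$, the product contains only the vertical frequencies $\pm m$ and $\pm3m$, so its integral in $z$ vanishes. Otherwise, say $m_1\ne m_2$. A change of variables gives
\[
\iint_{\R^2}\Big|a_1\Big(x-\frac t{m_1\e}\Big)a_2\Big(x-\frac t{m_2\e}\Big)\Big|^2dx\,dt=\frac{\e\,\|a_1\|_{L^2}^2\|a_2\|_{L^2}^2}{|m_1^{-1}-m_2^{-1}|}.
\]
By the Cauchy--Schwarz inequality, this term contributes $O(\e^{1/2})$.
\end{proof}

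\subsection{Proof of Theorem \ref{thm-main}}
We use the notation of section \ref{sec-boot}. Constants depend only on $\varrho$ and $T$, and $t\in[0,T^\delta]$. Put
\[
F=-B(U^\delta,U^\delta)-\frac\delta\e\cW U^\delta,\qquad \varphi(t)=e^{-t\cL/\e}U_0^\delta .
\]
By \eqref{bounds} and \eqref{boot}, $\|\Lambda^2F\|\le C$. Duhamel's formula,
\[
U^\delta(t)=\varphi(t)+\int_0^te^{-t\cL/\e}\big(e^{t'\cL/\e}F(t')\big)\,dt',
\]
represents $U^\delta$ as a superposition of free waves with bounded total mass in the norm $\|\Lambda^2\cdot\|$. Insert it in both arguments of $B$. Lemma \ref{lem-waves} and Fubini's theorem give
\[
\int_0^{T^\delta}\big|\langle B(U^\delta,U^\delta),\varphi\rangle\big|\,dt\le C\gamma(\e).
\]
Next, $\|U^\delta(t)\|\le\|U_0^\delta\|=\|\varphi(t)\|$ and $\frac d{dt}\langle U^\delta,\varphi\rangle=\langle F,\varphi\rangle$. Since $\delta/\e\le\e$, it follows that
\[
\|e^\delta(t)\|^2\le2\|U_0^\delta\|^2-2\langle U^\delta(t),\varphi(t)\rangle=-2\int_0^t\langle F,\varphi\rangle\,dt'\le C\big(\gamma(\e)+\e\big).
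\]
For small $\e$ the right-hand side is at most $\eta_0^2$, for all $\delta\le\e^2$ and all $U_0\in\cX_\varrho$. So Lemma \ref{lem-cont} applies with $T'=T$. Letting $\delta\to0$ in \eqref{boot} gives $\|U\|_{s-3}\le C_*$ and
\[
\sup_{[0,T]}\big\|U-e^{-t\cL/\e}U_0\big\|_{s-4}\le C\big(\gamma(\e)+\e\big)^{\frac1{2(s-3)}} .
\]
The right-hand side tends to zero with $\e$.\qed

\subsection{Remarks and discussion}

\begin{remark}
The quadratic form in \eqref{energy} is positive definite exactly when $\nu>\e^2|V_z|^2/4$. The squared buoyancy frequency of \eqref{pe1}--\eqref{pe4} is $\nu/\e^2$, so this is the Miles--Howard condition that the Richardson number exceed $1/4$. It holds automatically for bounded data and small $\e$. This is why our results do not conflict with the ill-posedness in \cite{BCE,ILT}.
\end{remark}

\begin{remark}
Multiplying the unknowns by $\e$ and passing to the time $\tau$ removes $\e$ from the equations. In those variables Theorem \ref{thm-main} says that, for fixed rotation and stratification, data of size $\e$ generate solutions whose life-span is much longer than $1/\e$. We do not obtain a rate, and we have not tried to optimize the value of $s$ or the loss of three derivatives.
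\end{remark}

\begin{remark}
The proof of Lemma \ref{lem-waves} does not extend to $E=\T$, where there are exact resonances. For instance, the Kelvin waves with $(\xi,m)=(1,1)$, $(-4,2)$ and $(-3,3)$ form a resonant triad. For general periodic data we obtain only the uniform time of Theorem \ref{thm-local}. Case 2 of Lemma \ref{lem-waves} also uses that the background stratification is uniform, since otherwise a Kelvin wave can force its own vertical mode.
\end{remark}

\appendix

\section{Estimates of nonlinear terms and auxiliary lemmas}

A \emph{remainder} $\cR$ of order $s$ is a linear combination, with constant coefficients, of products of components of the two forms
\begin{align*}
&\text{(i)}\quad Z^\alpha U\,Z^{\alpha'}U,&&|\alpha|+|\alpha'|\le s+1,\quad|\alpha|,|\alpha'|\le s,\\
&\text{(ii)}\quad Z^\alpha w\,Z^{\alpha'}\partial_zU,&&|\alpha|+|\alpha'|\le s,\quad|\alpha|,|\alpha'|\le s-1 .
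\end{align*}
We have $\Lambda^r=H^r+O_{s-1}$, $[\Lambda^r,\nabla]=O_s$ and $[\Lambda^r,\partial_z]=0$. Hence the Leibniz rule gives, for $b=b[U]$,
\begin{equation}\label{leib}
\Lambda^r(b\cdot\nabla_3U)=b\cdot\nabla_3\Lambda^rU+(H^rw)\,\partial_zU+\cR .
\end{equation}
This identity holds for every even order $s=2r$. Note that $(O_{s-1}U)\partial_zU$ is also a remainder.

\begin{lemma}\label{lem-rem}
In the setting of Proposition \ref{prop-tame}, every remainder satisfies $|K\cR|_2\lesssim\cN_2+\|U_0\|_s$.
\end{lemma}

\begin{proof}
Let $P=\sum_{|\alpha|\le s-1}|K\nabla^\alpha w|_2$, where only horizontal derivatives occur. We first show that
\begin{equation}\label{RP}
|K\cR|_2\lesssim\cN_2+P .
\end{equation}
In a product of type (i), one factor carries at most $r$ derivatives. By \eqref{lowfac} and Lemma \ref{lem-K}, such a product contributes $O(\cN_2)$. The same holds for type (ii) if $|\alpha|\le r$.

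Consider type (ii) with $|\alpha|>r$. Then both $a=Z^{\alpha'}\partial_zU$ and $ya=Z_4Z^{\alpha'}U$ satisfy \eqref{lowfac}. If $Z^\alpha$ contains only horizontal fields, the product contributes $O(P)$. Otherwise we commute one vertical field to the left. This writes $Z^\alpha w$ as a sum of terms
\[
y^j\partial_zO_{s-2}w=-y^jO_{s-2}\nabla\cdot v,\qquad j\in\{0,1\}.
\]
We move the weight $y^j$ onto $a$, and the contribution is $O(\cN_2)$. This proves \eqref{RP}.

It remains to bound $P$. For $|\alpha|\le s-1$ the function $K\nabla^\alpha w$ is odd in $z$. The Poincar\'e inequality and Lemma \ref{lem-geo}(a) give
\[
|K\nabla^\alpha w|_2\le|\partial_zK\nabla^\alpha w|_2\le|K\nabla^\alpha\partial_zw|_2+\e|S_2K\nabla_3\nabla^\alpha w|_2 .
\]
Since $\partial_zw=-\nabla\cdot v$, we obtain
\[
P\lesssim\cN_2+\e P+\e\sum_{|\alpha|=s}|S_2(K\nabla^\alpha w)|_2,
\]
where $S_2$ now stands for entries of that operator. For $|\alpha|=s$, apply $\nabla^\alpha$ to $D\theta+w=0$. This gives $\nu\nabla^\alpha w=-D\nabla^\alpha\theta+\e\cR$. With $\varphi=\nu^{-1}\nabla^\alpha\theta$, \eqref{DK} yields
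\[
K\nabla^\alpha w=-DK\varphi+\kappa\varphi(0)+K\big(\e\nu^{-1}\cR+D(\nu^{-1})\nabla^\alpha\theta\big).
\]
By \eqref{DS}, Lemma \ref{lem-K} and \eqref{RP}, we get $|S_2K\nabla^\alpha w|_2\lesssim\cN_2+\|U_0\|_s+P$. Hence $P\lesssim\cN_2+\|U_0\|_s+\e P$. Since $P$ is finite, the last term is absorbed.
\end{proof}

The Coriolis and pressure terms need not be in $L^2$ separately. The next lemma shows that their sum still does no work.

\begin{lemma}\label{lem-orth}
Let $\bU\in L^2(\mathcal D;\R^3)$ be divergence free, let $Q\in H^1_{\rm loc}(\mathcal D)$ be real, and suppose that $\mathbf h=yJ\bU+\nabla_3Q\in L^2$. Then $\langle\mathbf h,\bU\rangle=0$.
\end{lemma}

\begin{proof}
We may treat the vertical mean and the part with zero vertical mean separately.

For the second part, $\partial_zQ=\mathbf h_3\in L^2$, so $Q\in L^2$ by the Poincar\'e inequality. With a horizontal cutoff $\chi_L$ at scale $L$, we have $\langle\chi_L\mathbf h,\bU\rangle=-\langle Q\nabla\chi_L,\bU_h\rangle$. This tends to $0$ as $L\to\infty$.

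For the first part, $\mathbf h_3=0$, $\nabla\cdot\bU_h=0$ and $\partial_x\mathbf h_2-\partial_y\mathbf h_1=\bU_2$. In Fourier variables this gives
\[
\widehat{\mathbf h}_h\cdot\big(\widehat{\bU}_h\big)^*=-i\xi_1|\xi|^{-2}\,|\widehat{\bU}_h|^2
\]
almost everywhere, where $*$ is complex conjugation. So $\langle\mathbf h,\bU\rangle$ is both real and purely imaginary.
\end{proof}

\begin{lemma}\label{lem-reg}
Let $\e,\delta>0$, and let $U_0\in\cH\cap\bigcap_jX^j$ with $\ell(U_0)<\infty$. Then \eqref{eq} has a solution that belongs to $C([0,T^*);X^j)$ for all $j$ and satisfies $\|U(t)\|\le\|U_0\|$. Either $T^*=\infty$, or $\|U(t)\|_8$ is unbounded as $t\to T^*$.
\end{lemma}

\begin{proof}
Constants here may depend on $\e$, $\delta$ and $j$. Replace $\cW$, $B$ and $U_0$ by $\Pi_N\cW$, $\Pi_NB$ and $\Pi_NU_0$. The truncated problem is solved in $\Pi_N\cH$ by Picard iteration in Duhamel's formula, and its $L^2$ norm does not increase.

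Let $j\ge4$ and $w=w[U]$. By Lemma \ref{lem-comm}, $w[\Lambda^jU]=H^jw+O_{2j-1}U$. Using this twice, and then Lemma \ref{lem-ell}, we find
\[
\langle\Lambda^j\cW U,\Lambda^jU\rangle=\langle w,w[\Lambda^{2j}U]\rangle\ge\|H^jw\|^2-C\|w\|_{2j}\|U\|_{2j}\ge c\|w\|_{2j}^2-C\|U\|_{2j}^2 .
\]
Formula \eqref{leib} at order $2j$ gives
\[
|\langle\Lambda^jB(U,U),\Lambda^jU\rangle|\le C\|U\|_{j+3}\big(\|U\|_{2j}+\|w\|_{2j}\big)\|U\|_{2j}.
\]
The operator $\cL$ does not contribute. Absorbing $\|w\|_{2j}$ into the friction term, we obtain, uniformly in $N$,
\[
\frac d{dt}\|\Lambda^jU\|^2\le C\big(1+\|U\|_{j+3}^2\big)\|\Lambda^jU\|^2 .
\]
For $j=4$ this inequality is closed, and it gives a bound on a time interval that depends only on $\|U_0\|_8$. For $j\ge5$ we have $j+3\le2(j-1)$, so all higher norms are bounded on the same interval by induction. The quantity $\ell(U)$ is bounded as in \eqref{ell}. We let $N\to\infty$ as in the proof of Lemma \ref{lem-cont}, and repeat the construction from the final time. The successive time steps can have a finite sum only if $\|U\|_8$ is unbounded.
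\end{proof}

\end{document}
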